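\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{A push--pull theorem for nonlinear Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the direction of the force between extended bodies in a medium
governed by the equation $-\dv(\mu(|\nabla u|)\nabla u)=\rho$. If a positive
body lies in a slab, with only negative charge on one side and only positive
charge on the other, then it is driven towards the positive side. This is
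Milgrom's push--pull conjecture. No symmetry or smallness of the bodies is
required, and the equation may be degenerate. It follows that, in
Bekenstein--Milgrom gravity and in Born--Infeld electrostatics, bodies of the
same sign separated by a hyperplane are never in equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

In 1934, M. Born and L. Infeld \cite{BI} replaced the Poisson equation of
electrostatics by a nonlinear one. Fifty years later, J. Bekenstein and
M. Milgrom \cite{BM} did the same for Newtonian gravity. Both theories have the
form
\begin{equation}\label{E.Poisson}
 -\dv D=\rho,\qquad D=\mu(|\nabla u|)\nabla u \qquad\text{in }\R^n .
\end{equation}
In the first one, $\mu(t)=(1-t^2)^{-1/2}$, and away from the charges the graph of
$u$ is a maximal hypersurface of Minkowski space. In the second one, $n=3$ and
$\mu(t)$ is asymptotic to $t$ for weak fields. The choice $\mu(t)=(1+t^2)^{-1/2}$
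gives the equation of Euclidean graphs with prescribed mean curvature.

The force on a body $B$ is
\[
 F_B=\int_B\rho\,\nabla u .
\]
We use the gravitational sign throughout; the electrostatic force is $-F_B$.
When $\mu$ is constant, $F_B$ is a sum of forces between pairs of points, so two
positive bodies on opposite sides of a hyperplane attract each other. In a
nonlinear medium there is no superposition, since each body changes the way the
medium transmits the field of the others.

Forces in such media were studied by Milgrom \cite{Mi}; see also G. Gibbons
\cite{Gi} for the Born--Infeld case. Milgrom showed that two point charges still
attract or repel according to their signs, and he extended this to some bodies
with symmetries. For arbitrary bodies he proposed a \emph{push--pull conjecture}:
a positive body lying in a slab is pushed by negative charge on one side of the
slab and pulled by positive charge on the other. As far as we know, the question
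has remained open even for two positive bodies.

We make the setting precise as follows. Let $n\geq2$. We assume that
$g(t)=t\mu(t)$ is smooth on an interval $(0,t_*)$, $t_*\leq\infty$, and that for
some $m>1$
\begin{equation}\label{E.medium}
 g(0^+)=0,\qquad g'>0,\qquad g'(t)\asymp t^{m-2}\quad\text{as }t\to0 .
\end{equation}
Here $\asymp$ means that the quotient stays between two positive constants. In the
three examples above, $m=2$, $3$ and $2$ respectively.

Let $\rho$ be bounded with compact support, and let $Q=\int\rho$. For large $|X|$,
denote by $u_0$ the radial potential whose flux field is
$D_0=-QX/(|\mathbb S^{n-1}|\,|X|^n)$; we take $u_0=0$ if $Q=0$. A weak solution
$u\in C^1(\R^n)$ of \eqref{E.Poisson} with $|\nabla u|<t_*$ is called
\emph{isolated} if
\begin{equation}\label{E.isolated}
 \nabla u\to0\quad\text{and}\quad |X|^n\,(D-D_0)\cdot(\nabla u-\nabla u_0)\to0
 \qquad\text{as }|X|\to\infty .
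\end{equation}
If $m\leq n$, as in the three examples, this follows from the usual boundary
condition $D=D_0+o(|X|^{1-n})$. If $m<n$, it is enough that $D=O(|X|^{1-n})$.

We write $X=(x,y)\in\R\times\R^{n-1}$ and $e=(1,0)$. Our result reads as follows.

\medskip

\noindent{\bf Main Theorem.} {\em Let $\rho=-\rho_A+\rho_B+\rho_C$, where
$\rho_A,\rho_B,\rho_C$ are bounded and nonnegative, with compact supports
\begin{equation}\label{E.bodies}
 A\subset\{x<a\},\qquad B\subset\{a<x<b\},\qquad C\subset\{x>b\}.
\end{equation}
Assume that $B$ and $A\cup C$ are not empty. Then every isolated solution of
\eqref{E.Poisson} satisfies $F_B\cdot e>0$.}

\medskip

We derive two consequences. The force between two positive bodies with disjoint
convex hulls has the direction of a segment joining the two hulls
(Corollary \ref{C.two}). Moreover, a system of positive bodies which is split by a
hyperplane cannot be static (Corollary \ref{C.static}). The latter is a
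counterpart of a theorem of R. Beig and R. Schoen in general relativity
\cite{BS}.

The force on $B$ is the difference of the momentum fluxes through the two faces
of the slab. We estimate these fluxes by reflection, in the tradition of
A.~D. Alexandrov \cite{Al} and Schoen \cite{Sc}. Since the bodies have no
symmetry, what we reflect is the charge-free extension of the trace of $u$ on a
hyperplane. This alone gives the sign of the force between two bodies. For three
bodies we let the hyperplane move across the slab, and we find a quantity which is
monotone during the motion (Proposition \ref{P.monotone}). The truncation used
to prove its monotonicity is borrowed from the $L^1$ arguments of T. Kato
\cite{Ka} and S.~N. Kruzhkov \cite{Kr}.

In Section \ref{S.screened} we carry out this argument for uniformly elliptic
equations whose solutions decay exponentially. In Section \ref{S.isolated} we pass
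to isolated solutions, prove that the inequality is strict, and obtain the
corollaries. The Appendix collects the elliptic theory that we use.

\section{The momentum flux in a screened medium}\label{S.screened}

Throughout, a gradient is written $(p,q)\in\R\times\R^{n-1}$.

\begin{definition}
A \emph{screened medium} is a pair of smooth functions $L$ on $\R^n$ and $\Phi$ on
$\R$ with the following properties. They vanish at the origin together with their
first derivatives. The eigenvalues of $\nabla^2L$ and the values of $\Phi''$ lie
between two positive constants. Finally, $L(-p,q)=L(p,q)$.

The equation of the medium is
\begin{equation}\label{E.screened}
 -\dv\big(\nabla L(\nabla u)\big)+\Phi'(u)=\rho .
\end{equation}
A solution with $\rho=0$ is called \emph{free}. The \emph{replacement} of a function
in a slab or a half-space is the free $H^1$ solution with the same boundary values.
\end{definition}

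Existence, comparison and decay for these solutions are recalled in
Proposition \ref{P.Dirichlet}. The decay justifies all the integrations by parts
in this section.

We set
\[
 S(u,p,q)=L(p,q)+\Phi(u)-pL_p(p,q),\qquad S[u]=S(u,u_x,\nabla_yu).
\]
Since $S$ is even in $p$ and $S_p=-pL_{pp}$,
\begin{equation}\label{E.even}
 S\ \text{is a strictly decreasing function of}\ |p| .
\end{equation}
Multiplying \eqref{E.screened} by $u_x$, we get the conservation law
\begin{equation}\label{E.conservation}
 \partial_xS[u]=\dv_y\big(u_xL_q(\nabla u)\big)+\rho\,u_x .
\end{equation}
In particular, a free solution $h$ in $\{x\geq t\}$ which decays exponentially with
its derivatives satisfies
\begin{equation}\label{E.zero}
 \int_{x=t}S[h]\,dy=0 .
\end{equation}

The next result is the main step of the paper.

\begin{prop}\label{P.monotone}
Let $k$ be a smooth free solution in $\{a\leq x\leq b\}$ which decays exponentially
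with its derivatives. For $t\in[a,b]$, let $h^t$ be the free $H^1$ solution in
$\{x\geq t\}$ equal to $k$ on $\{x=t\}$. Assume that $h^b_x\leq k_x$ on $\{x=b\}$.

Then $h^t_x\leq k_x$ on $\{x=t\}$ for every $t\in[a,b]$, and the function
\[
 M(t)=\int_{x=t}\min\{S[k],S[h^t]\}\,dy
\]
is nondecreasing.
\end{prop}

\begin{proof}
Extend $k$ by $h^b$ for $x\geq b$. By the assumption on $\{x=b\}$, the extension is a
weak supersolution in $\{x>a\}$. It therefore lies above $h^t$ in $\{x\geq t\}$, and
the first assertion follows.

Set $H(t,s,y)=h^t(t+s,y)$ for $s\geq0$, and
\[
 v=\partial_tH,\qquad z=\partial_sH,\qquad \xi=v-z,\qquad \eta=v+z .
\]
In this proof, $\nabla$ and $\dv$ refer to the variables $(s,y)$. The four functions
above solve the linear equation
\[
 \dv(\mathcal A\nabla w)=\Phi''(H)\,w,\qquad \mathcal A=\nabla^2L(\nabla H).
\]
On $\{s=0\}$ we have $v=k_x$ and $z=h^t_x$, so $\xi\geq0$ there. By the maximum
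principle, $\xi\geq0$ everywhere. Moreover, the vector field
\[
 J=v\,\mathcal A\nabla z-z\,\mathcal A\nabla v
  =\tfrac12\big(\xi\,\mathcal A\nabla\eta-\eta\,\mathcal A\nabla\xi\big)
\]
is divergence free.

On $\{s=0\}$ we put $q=\nabla_yk$ and
\[
 \sigma(t,y)=S(k,z,q)-S(k,v,q).
\]
By \eqref{E.zero}, we have $M(t)=-\int\sigma^+dy$.

\medskip

{\bf Claim 1.} {\em We have $\partial_t\sigma=\dv_yY+J\cdot e$, where
$Y=v\,\big(L_q(z,q)-L_q(v,q)\big)$.}

\smallskip

On $\{s=0\}$ we have $\partial_tk=v$ and $\partial_tq=\nabla_yv$. Hence
\[
 \partial_t\big(S(k,z,q)\big)
 =L_q(z,q)\cdot\nabla_yv+\Phi'(k)\,v-z\,e\cdot\mathcal A\nabla v .
\]
The equation of $H$ gives $\Phi'(k)=e\cdot\mathcal A\nabla z+\dv_yL_q(z,q)$, so the
right hand side equals $\dv_y(vL_q(z,q))+J\cdot e$. On the other hand,
\eqref{E.conservation} applied to $k$ reads
$\partial_t(S(k,v,q))=\dv_y(vL_q(v,q))$. Subtracting, we obtain the claim.

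\medskip

{\bf Claim 2.} {\em For every $t$ we have
$\int_{\{s=0,\ \eta>0\}}\partial_t\sigma\,dy\leq0$.}

\smallskip

Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[\delta,\infty)$, with $0\leq\theta'\leq2/\delta$. We use Claim 1 and apply the
divergence theorem to $\theta(\eta)J$ in $\{s>0\}$:
\begin{align*}
 \int_{s=0}\theta(\eta)\,\partial_t\sigma
 ={}&-\int_{s=0}\theta'(\eta)\,Y\cdot\nabla_y\eta
     +\frac12\int_{s>0}\eta\,\theta'(\eta)\,\mathcal A\nabla\xi\cdot\nabla\eta\\
    &-\frac12\int_{s>0}\xi\,\theta'(\eta)\,\mathcal A\nabla\eta\cdot\nabla\eta .
\end{align*}
The last term is nonpositive. Since $L_q(z,q)=L_q(-z,q)$ and $\nabla^2L$ is bounded,
$|Y|$ is at most a constant times $|v|\,|\eta|$. Now $\eta\,\theta'(\eta)$ is bounded
by $2$ and tends to $0$ pointwise as $\delta\to0$. By dominated convergence, the
first two terms tend to $0$, which proves the claim.

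\medskip

Recall that $v\geq z$. Where $\eta>0$ we have $|z|\leq v$, hence $\sigma\geq0$ by
\eqref{E.even}. Where $\eta\leq0$ we have $|v|\leq-z$, hence $\sigma\leq0$. Since
$\partial_t\sigma=0$ almost everywhere on $\{\sigma=0\}$, it follows that
\[
 \partial_t(\sigma^+)=\mathbf 1_{\{\eta>0\}}\,\partial_t\sigma
 \quad\text{for almost every }(t,y).
\]
By Claim 2, $\int\sigma^+dy$ is nonincreasing.
\end{proof}

\begin{theo}\label{T.screened}
Let $\rho$ be as in \eqref{E.bodies}, and let $u\in H^1(\R^n)$ solve
\eqref{E.screened}. Let $k$ be the replacement of $u$ in $\{a<x<b\}$. Define $h^t$ as
in Proposition \ref{P.monotone}, and set $\ell_t=\max\{|k_x|,|h^t_x|\}$ on
$\{x=t\}$.

Then $\ell_a\leq u_x$ on $\{x=a\}$, $|u_x|\leq\ell_b$ on $\{x=b\}$, and
\begin{equation}\label{E.force}
 \int\rho_B\,u_x\ \geq\ \int_{x=a}\big(S(u,\ell_a,\nabla_yu)-S[u]\big)
 +\int_{x=b}\big(S[u]-S(u,\ell_b,\nabla_yu)\big).
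\end{equation}
Both integrands on the right are nonnegative.
\end{theo}

\begin{proof}
The function $u$ is a supersolution in $\{x>a\}$. So $k\leq u$ in the slab and
$h^b\leq u$ in $\{x\geq b\}$. This gives
\begin{equation}\label{E.b}
 h^b_x\leq u_x\leq k_x\qquad\text{on }\{x=b\}.
\end{equation}
In particular, Proposition \ref{P.monotone} applies.

In $\{x<a\}$, the function $u$ is a subsolution, and its replacement is the
reflected function $h^a(2a-x,y)$. Comparing derivatives on the boundary, we get
\begin{equation}\label{E.a}
 -h^a_x\leq u_x\quad\text{and}\quad h^a_x\leq k_x\leq u_x\qquad\text{on }\{x=a\}.
\end{equation}
The bounds on $\ell_a$ and $\ell_b$ follow from \eqref{E.b} and \eqref{E.a}. The signs
of the integrands then follow from \eqref{E.even}.

Finally, \eqref{E.conservation} gives
$\int\rho_Bu_x=\int_{x=b}S[u]-\int_{x=a}S[u]$. Hence the left hand side of
\eqref{E.force} exceeds the right hand side by $M(b)-M(a)\geq0$.
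\end{proof}

\section{Isolated solutions of the nonlinear Poisson equation}\label{S.isolated}

From now on, $u$ is an isolated solution of \eqref{E.Poisson}. We first
approximate it by solutions in screened media, which gives $F_B\cdot e\geq0$. The
rest of the section shows that the right hand side of \eqref{E.force} does not
vanish in the limit.

\medskip

{\bf Notations.} Since $\max|\nabla u|<t_*$, we may change $g$ beyond this maximum.
We thus assume that $g$ is smooth on $(0,\infty)$, that $g'>0$, and that $g(t)$ is a
multiple of $t$ for large $t$. Then
\begin{equation}\label{E.index}
 0<c_1\leq t\,g'(t)/g(t)\leq c_2\qquad\text{for all }t>0 .
\end{equation}
We set $L(\zeta)=\int_0^{|\zeta|}g$, so that $D=\nabla L(\nabla u)$. Denoting by $L^*$
the Legendre transform of $L$, we put
\[
 G(\zeta,Z)=L(\zeta)+L^*(Z)-\zeta\cdot Z .
\]
If $Z=\nabla L(\zeta')$, convexity gives
\begin{equation}\label{E.gap}
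 0\leq G(\zeta,Z)\leq\big(\nabla L(\zeta)-Z\big)\cdot(\zeta-\zeta'),
\end{equation}
and $G(\zeta,Z)=0$ only for $\zeta=\zeta'$. We write $U_R=\{|X|<R\}$. The symbol
$\lesssim$ stands for an inequality up to a constant independent of $R$.

By \eqref{E.medium}, the eigenvalues of $\nabla^2L(\zeta)$ are comparable to
$|\zeta|^{m-2}$ for small $\zeta$. Integrating along a segment, we get for small
$\zeta,\zeta'$
\[
 \nabla L(\zeta)-\nabla L(\zeta')=\mathcal M(\zeta-\zeta'),
\]
where $\mathcal M$ is a symmetric matrix with eigenvalues comparable to
$(|\zeta'|+|\zeta-\zeta'|)^{m-2}$.

Let $s_R$ be the value of $|\nabla u_0|$ on $\partial U_R$, and set
\[
 \omega_R(t)=(s_R+t)^{m-2}\,t .
\]
The quotient $t\omega_R'/\omega_R$ lies between $1$ and $m-1$. Thus $\omega_R$ and
its inverse are increasing and doubling, uniformly in $R$. On the annulus
$\{R/2\leq|X|\leq4R\}$ we have $|\nabla u_0|\asymp s_R$, and therefore
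\begin{equation}\label{E.omega}
 |\nabla L(\zeta)-D_0|\asymp\omega_R(|\zeta-\nabla u_0|)\qquad\text{for small }\zeta .
\end{equation}
Let $t_R$ be the maximum of $|\nabla u-\nabla u_0|$ on this annulus. Then
\eqref{E.isolated} yields
\begin{equation}\label{E.small}
 R^n\,t_R\,\omega_R(t_R)\to0\qquad\text{as }R\to\infty .
\end{equation}

\bigskip

\centerline{\sc Approximation by screened media}

\begin{prop}\label{P.approx}
There exist screened media $(L_j,\Phi_j)$, with solutions $u_j\in H^1(\R^n)$ of
\eqref{E.screened} for the same density $\rho$, such that:
\begin{enumerate}
\item $L_j(\zeta)=\int_0^{|\zeta|}g_j$, where $g_j=g$ on $[1/j,\infty)$ and the $g_j$
satisfy \eqref{E.index} with constants independent of $j$;
\item $\Phi_j$ is even, $\Phi_j''\leq1$, and $\sup|\Phi_j'(u_j)|\to0$;
\item $u_j-\kappa_j\to u$ in $C^1_{\rm loc}(\R^n)$, for suitable constants $\kappa_j$.
\end{enumerate}
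\end{prop}

\begin{proof}
We build a compactly supported competitor, together with a vector field which shows
that it is almost minimizing.

Let $\chi$ be a cutoff function equal to $1$ on $U_R$ and to $0$ outside $U_{2R}$,
with $|\nabla\chi|\lesssim1/R$. Let $\tau_R$ be a value of $u-u_0$ on
$\partial U_R$. The fields $D$ and $D_0$ have the same flux through $\partial U_R$,
so $\nabla\chi\cdot(D-D_0)$ has zero integral. By Proposition \ref{P.cited}(3), it is
the divergence of a field $Y$ supported in $\overline U_{2R}\setminus U_R$, with
$|Y|\lesssim\omega_R(t_R)$. We set
\[
 v_R=\chi\,(u-\tau_R)+(1-\chi)u_0,\qquad Z_R=\chi D+(1-\chi)D_0-Y .
\]
Then $-\dv Z_R=\rho$. Off the annulus $U_{2R}\setminus U_R$ we have
$Z_R=\nabla L(\nabla v_R)$. On the annulus,
\[
 |\nabla v_R-\nabla u_0|\lesssim t_R,\qquad |Z_R-D_0|\lesssim\omega_R(t_R).
\]
From \eqref{E.gap}, \eqref{E.omega} and \eqref{E.small} we deduce
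\begin{equation}\label{E.glue}
 \int G(\nabla v_R,Z_R)\lesssim R^n\,t_R\,\omega_R(t_R)\to0 .
\end{equation}

Fix $R$ and let $\varepsilon>0$ be small. If $Q=0$, we put $U=U_{2R}$, $v=v_R$ and
$Z=Z_R$.

If $Q\neq0$, let $U\supset U_{2R}$ be the centered ball of volume $|Q|/\varepsilon$.
We put $Z=Z_R+\varepsilon\,(\sgn Q)X/n$ in $U$. This field vanishes on $\partial U$,
and we extend it by zero. Let $v$ be the continuous function which vanishes outside
$U$, is radial with $\nabla L(\nabla v)=Z$ on $U\setminus U_{2R}$, and differs from
$v_R$ by a constant on $U_{2R}$. Then $(\sgn Q)v\geq0$ outside $U_{2R}$, and
$(\sgn Q)v$ is bounded below on $U_{2R}$ independently of $\varepsilon$.

In both cases $r:=\rho+\dv Z$ equals $\varepsilon\,(\sgn Q)\mathbf 1_U$, and as
$\varepsilon\to0$
\begin{equation}\label{E.eps}
 \int G(\nabla v,Z)\to\int G(\nabla v_R,Z_R),\qquad \int(\varepsilon|v|-rv)\to0 .
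\end{equation}

Next we define the medium. On a small interval $(0,\delta)$ we modify the function
$tg'/g$ by a cutoff, so that it equals $1$ near $0$. Integrating from $\delta$, we get
a function $\tilde g$ which is linear near $0$ and equal to $g$ on $[\delta,\infty)$.
The corresponding $\tilde L$ is smooth and uniformly convex, with bounded Hessian, and
$|\tilde L-L|\leq\delta g(\delta)$. For $\lambda>0$ we set
\[
 \Phi(s)=\varepsilon^{3/2}\log\cosh(s/\sqrt\varepsilon)+\tfrac\lambda2s^2 .
\]
Then $\lambda\leq\Phi''\leq\sqrt\varepsilon+\lambda$ and
$\varepsilon|s|-\varepsilon^{3/2}\leq\Phi(s)-\frac\lambda2s^2\leq\varepsilon|s|$.

The solution $\tilde u$ in the medium $(\tilde L,\Phi)$ minimizes
\[
 \int\tilde L(\nabla w)+\Phi(w)-\rho w=\int\tilde L(\nabla w)-Z\cdot\nabla w+\Phi(w)-rw .
\]
Comparing $\tilde u$ with $v$, and adding $\int_UL^*(Z)$ to both sides, we obtain
\begin{multline*}
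 \int_UG(\nabla\tilde u,Z)+\frac\lambda2\int\tilde u^2\\
 \leq\int G(\nabla v,Z)+\int(\varepsilon|v|-rv)+|Q|\sqrt\varepsilon
 +2\delta g(\delta)|U|+\frac\lambda2\int v^2 .
\end{multline*}
We choose successively $R\geq j$ and $\varepsilon,\delta,\lambda\leq1/(4j)$. By
\eqref{E.glue} and \eqref{E.eps}, we can make the right hand side smaller than $1/j$.

The local bound for subsolutions \cite[Theorem 8.17]{GT} estimates $\sup|\tilde u|$
by a constant times $\|\tilde u\|_{L^2}+\sup|\rho|$, and the constant does not depend
on $\lambda$. Hence $\lambda\sup|\tilde u|=O(\sqrt\lambda)$. Taking $\lambda$ smaller,
we also get $|\Phi'(\tilde u)|\leq1/j$. This defines $L_j$, $\Phi_j$ and $u_j$, with
properties (1) and (2).

On any fixed ball, the fields $Z$ converge uniformly to $D$ and
$\int G(\nabla u_j,Z)\to0$. Since $G$ grows quadratically in its first variable, we
deduce that $\nabla u_j\to\nabla u$ in $L^2_{\rm loc}$. Property (3) now follows from
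Proposition \ref{P.cited}(1).
\end{proof}

\bigskip

\centerline{\sc Strict comparison}

\medskip

When $m\neq2$, the equation is not uniformly elliptic at the critical points of $u$.
The strong comparison principle is then available only in the following form.

\medskip

\noindent$(*)$ {\em Let $w\leq w'$ be $C^1$ functions, with $w$ a solution and $w'$ a
supersolution of $\dv\nabla L(\nabla w)=0$. If they touch at a point where their common
gradient is not zero, then they coincide near that point.}

\medskip

\noindent Indeed, near that point $w'-w$ is a supersolution of a linear uniformly
elliptic equation. So we need to know where the gradient does not vanish.

\begin{definition}
A hyperplane \emph{separates} a signed measure if the supports of its positive and
negative parts lie in opposite open half-spaces. One of the two parts may be zero.
\end{definition}

\begin{prop}\label{P.gradient}
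Let $\bar u\in H^1_{\rm loc}(\R^n)$ agree with $u$ outside a compact set, and set
$\bar D=\nabla L(\nabla\bar u)$. Assume that $\bar\rho=-\dv\bar D$ is a nonzero
measure. Then $\nabla\bar u$ does not vanish on any hyperplane $\Pi$ which separates
$\bar\rho$.
\end{prop}

\begin{proof}
Let $\Pi^+$ be the side of $\Pi$ where $\bar\rho\geq0$, chosen so that $\bar\rho\leq0$
on the other side. Let $\nu$ be the unit normal pointing into $\Pi^+$. Note that
$\bar u$ is $C^1$ outside $\supp\bar\rho$.

\medskip

{\bf Claim 1.} {\em We have $\partial_\nu\bar u\geq0$ on $\Pi$.}

\smallskip

Let $\bar u^*$ be the reflection of $\bar u$ across $\Pi$, and $\bar D^*$ its flux
field. In $\Pi^+$, the function $\bar u$ is a supersolution and $\bar u^*$ is a
subsolution. Let $\psi=(\bar u^*-\bar u)^+$, and let $\chi$ be the cutoff used above.
Testing with $\chi\psi$ gives
\begin{equation}\label{E.test}
 \int_{\Pi^+}\chi\,(\bar D^*-\bar D)\cdot\nabla\psi
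 \leq\int_{\Pi^+}\psi\,|\nabla\chi|\,|\bar D^*-\bar D| .
\end{equation}
The reflection of $u_0$ is a translate of $u_0$. So on $U_{2R}\setminus U_R$, both
$\nabla\bar u$ and $\nabla\bar u^*$ differ from $\nabla u_0$ by $O(t_R+s_R/R)$. Since
$\psi$ vanishes on $\Pi$, we have $\psi\lesssim R\,(t_R+s_R/R)$ there. By
\eqref{E.omega}, the right hand side of \eqref{E.test} is
\[
 \lesssim R^n\,t_R\,\omega_R(t_R)+R^{n-2}s_R^m .
\]
This tends to $0$, by \eqref{E.small} and because $s_R^{m-1}\lesssim R^{1-n}$. As $L$
is strictly convex, we get $\psi=0$, and the claim follows.

\medskip

{\bf Claim 2.} {\em If $\nabla\bar u$ vanishes at a point of $\Pi$, then it vanishes in a
neighborhood of that point.}

\smallskip

All hyperplanes close to $\Pi$ separate $\bar\rho$. By Claim 1, in a small ball around
the point we have $\partial_{\nu'}\bar u\geq0$ for every $\nu'$ close to $\nu$. Hence
$\partial_\nu\bar u\geq c\,|\nabla\bar u|$ in this ball, for some $c>0$.

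By Proposition \ref{P.cited}(2), $\bar D$ is of class $H^1$ there. Set
$W=g(\partial_\nu\bar u)$. By \eqref{E.index}, $W$ is a Lipschitz function of $\bar D$
on the cone $\{\bar D\cdot\nu\geq c|\bar D|\}$, so $W\in H^1$. Where
$\nabla\bar u\neq0$, the function $\bar u$ is smooth and
\[
 \partial_\nu\bar D=\mathcal A\nabla W,\qquad
 \mathcal A=\frac{\nabla^2L(\nabla\bar u)}{g'(\partial_\nu\bar u)} .
\]
By \eqref{E.index} again, $\mathcal A$ is bounded and uniformly positive. On
$\{\nabla\bar u=0\}$, both $\partial_\nu\bar D$ and $\nabla W$ vanish almost everywhere,
and we let $\mathcal A$ be the identity.

Since $\dv\partial_\nu\bar D=0$, the function $W\geq0$ is a weak solution of
$\dv(\mathcal A\nabla W)=0$. The claim follows from the Harnack inequality
\cite[Theorem 8.20]{GT}.

\medskip

Suppose now that $\nabla\bar u$ vanishes somewhere on $\Pi$. By Claim 2, $\bar u$ is
equal to a constant $\kappa$ near all of $\Pi$. Then $s_R\lesssim t_R$. Hence
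$|\nabla\bar u|\lesssim t_R$ and $|\bar D|\lesssim\omega_R(t_R)$ on
$U_{2R}\setminus U_R$.

The argument of Claim 1, with $\kappa$ in place of $\bar u^*$, now gives
$\bar u\geq\kappa$ in $\Pi^+$. By Proposition \ref{P.cited}(1), $\bar u=\kappa$ in
$\Pi^+$. The same holds on the other side of $\Pi$. Thus $\bar\rho=0$, a contradiction.
\end{proof}

Let $\rho$ be as in the Main Theorem, and let $N$ be the union of the hyperplanes
which separate $\rho$. The set $N$ is open and does not meet $\supp\rho$. By
Proposition \ref{P.gradient}, $\nabla u\neq0$ on $N$.

Let $O$ be one of the regions $\{a<x<b\}$ and $\{x>b\}$. Everything below applies also
to $O=\{x<a\}$, after replacing $u$ by $-u$ and exchanging the roles of $A$ and
$B\cup C$.

\begin{definition}
A point $P\in O\cap(B\cup C)$ is \emph{exposed} if there is a closed ball
$\mathcal B\supset B\cup C$ with $P\in\partial\mathcal B$, such that $A$ lies strictly
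beyond the tangent hyperplane of $\mathcal B$ at $P$.

If $V$ is a small open ball centered at $P$, then $V\setminus\mathcal B$ is connected
and contained in $N\cap O$. We denote by $N_P$ the component of $N\cap O$ which contains
it.
\end{definition}

\begin{lemma}\label{L.strict}
Let $P\in O$ be exposed. Let $w\in C^1(O)$ satisfy $\dv\nabla L(\nabla w)=0$ and
$w\leq u$. Then $w<u$ on $N_P$.
\end{lemma}

\begin{proof}
Otherwise $(*)$ gives $w=u$ on $N_P$, hence on $V\setminus\mathcal B$. Let $\bar u$ be
equal to $u$ outside $V$, and to the solution of the homogeneous equation with the same
boundary values inside $V$. Then $w\leq\bar u\leq u$ in $V$. So $\bar u=u$ outside
$\mathcal B$, and $\bar u(P)=u(P)$.

By Proposition \ref{P.pasting}, $\bar u$ is a supersolution in $O$. Its charge
$\bar\rho$ therefore has negative part $\rho_A$, and its positive part is supported in
$\mathcal B\setminus V$. It has the same integral as $\rho$, so its positive part is not
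zero. Since $\mathcal B$ is strictly convex, the tangent hyperplane at $P$ separates
$\bar\rho$. Proposition \ref{P.gradient} gives $\nabla\bar u(P)\neq0$.

By $(*)$, we get $u=\bar u$ near $P$. This is impossible, because $P\in\supp\rho$.
\end{proof}

\begin{lemma}\label{L.slope}
Let $P\in O$ be exposed, and let $X_0\in N\cap\partial O$. Assume that all points of $O$
close to $X_0$ belong to $N_P$. Let $w_j$ be the replacement of $u_j$ in $O$ for the
medium $(L_j,\Phi_j)$.

Then there are $c>0$ and a neighborhood $\Delta$ of $X_0$ in $\partial O$ such that,
along a subsequence, the inner normal derivative of $u_j-w_j$ is at least $c$ on
$\Delta$.
\end{lemma}

\begin{proof}
We have $w_j\leq u_j$ and $|w_j|\leq\sup|u_j|$. In particular $\Phi_j'(w_j)\to0$
uniformly. By Proposition \ref{P.cited}(1), a subsequence of $w_j-\kappa_j$ either tends
to $-\infty$ locally uniformly in $O$, or converges in $C^1_{\rm loc}(O)$ to a solution
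$w\leq u$ of the homogeneous equation. In view of Lemma \ref{L.strict}, in both cases
$u_j-w_j$ is eventually bounded below by a positive constant on each compact subset
of $N_P$.

Near $X_0$ we have $\rho=0$ and $\nabla u\neq0$. So for large $j$ the flux field of
$u_j$ is $\nabla L(\nabla u_j)$ there, and by Schauder estimates $\nabla^2u_j$ is
uniformly bounded.

Fix a small $r>0$. For $X_1\in\partial O$ close to $X_0$, let $X_2$ be the center of the
ball of radius $r$ in $O$ which is tangent to $\partial O$ at $X_1$. On the annulus
$r/2\leq|X-X_2|\leq r$, consider Hopf's barrier
\[
 \varphi=\exp(-\Lambda|X-X_2|^2)-\exp(-\Lambda r^2).
\]
If $\Lambda$ is large, then $\dv(\nabla^2L(\nabla u_j)\nabla\varphi)-\varphi$ has a
positive lower bound independent of $j$ and $X_1$. Since $\Phi_j''\leq1$, Taylor's
formula shows that $u_j-\delta\varphi$ is a supersolution of the free equation, for a
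small $\delta>0$ independent of $j$ and $X_1$.

Decreasing $\delta$, we have $w_j\leq u_j-\delta\varphi$ on the boundary of the annulus,
hence on the annulus. Differentiating at $X_1$ gives the result.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We apply Theorem \ref{T.screened} to $u_j$, omitting the index $j$ from $k$, $h^t$ and
$\ell_t$. By Proposition \ref{P.approx}, the left hand side of \eqref{E.force} tends to
$F_B\cdot e$.

For large $s$, let $P$ be a point of $B\cup C$ farthest from the point $se$. As
$s\to\infty$, the coordinate $x(P)$ tends to $\min_Bx$, and the tangent hyperplane at $P$
of the corresponding ball tends to $\{x=\min_Bx\}$. So for large $s$, the point $P$
belongs to $B$ and is exposed.

\medskip

{\bf Case 1: $A\neq\emptyset$.} A thin slab around $\{x=a\}$ is contained in $N$. For
large $s$, so is the segment from $P$ to $\{x=a\}$ in the direction of the outer normal of
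the ball, except for $P$ itself. Hence Lemma \ref{L.slope} applies in $\{a<x<b\}$ at any
point $X_0$ of $\{x=a\}$. In the same way it applies in $\{x<a\}$, with an exposed point
of $A$.

Along a subsequence, we obtain on a fixed open subset $\Delta$ of $\{x=a\}$
\[
 k_x\leq\partial_xu_j-c,\qquad -h^a_x\leq\partial_xu_j-c .
\]
Since $h^a_x\leq k_x$, this gives $\ell_a\leq\partial_xu_j-c$ on $\Delta$.

\medskip

{\bf Case 2: $A=\emptyset$.} Then $C\neq\emptyset$, and $N$ is the complement of the
compact convex set $\conv(B\cup C)\subset\{x>a\}$. The sets $N\cap\{a<x<b\}$ and
$N\cap\{x>b\}$ are connected. For large $s$, a point of $B\cup C$ farthest from $-se$
belongs to $C$ and is exposed. Hence Lemma \ref{L.slope} applies on both sides of any point
$X_0\in N\cap\{x=b\}$.

Along a subsequence, we obtain on a fixed open subset $\Delta$ of $\{x=b\}$
\[
 h^b_x\leq\partial_xu_j-c,\qquad k_x\geq\partial_xu_j+c .
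\]
Thus $\ell_b\geq|\partial_xu_j|+c$ on $\Delta$.

\medskip

The terms containing $\Phi_j$ cancel in the integrands of \eqref{E.force}. Moreover,
$L_j\to L$ in $C^1$, the gradients $\nabla u_j$ are bounded on $\Delta$, and $L-pL_p$ is
strictly decreasing in $|p|$. So in both cases, one of the integrands is bounded below on
$\Delta$ by a positive constant independent of $j$. The integrands are nonnegative
everywhere, and we conclude that $F_B\cdot e>0$.
\end{proof}

Equation \eqref{E.Poisson} and condition \eqref{E.isolated} are invariant under
rotations. The Main Theorem therefore holds for slabs in every direction.

\begin{coro}\label{C.two}
Let $u$ be an isolated solution generated by a positive body $B$ and a body $B'$ of
constant sign, both nonempty, whose convex hulls are disjoint. Then there are points
$X\in\conv B$ and $X'\in\conv B'$ such that $F_B$ is a positive multiple of $X'-X$ if
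$B'$ is positive, and of $X-X'$ if $B'$ is negative.
\end{coro}

\begin{proof}
Assume that $B'$ is positive; the other case is symmetric. The set
$K=\conv B'-\conv B$ is compact, convex, and does not contain $0$. So the cone $\Gamma$
that it generates is closed.

Every unit vector $\nu$ with $\nu\cdot K>0$ is normal to a hyperplane which has $B$ and
$B'$ strictly on opposite sides. The Main Theorem gives $F_B\cdot\nu>0$. The positive
multiples of these vectors are dense in the dual cone of $\Gamma$. Hence
$F_B\in\Gamma\setminus\{0\}$.
\end{proof}

\begin{coro}\label{C.static}
Let $u$ be an isolated solution generated by finitely many disjoint positive bodies.
Assume that some hyperplane meets none of them and has bodies on both sides. Then, on each
side, at least one body is subject to a nonzero force.
\end{coro}

\begin{proof}
Apply the Main Theorem with $A=\emptyset$, taking for $B$ the union of the bodies on the
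chosen side.
\end{proof}

\section{Appendix. Elliptic background}

We first treat the Dirichlet problem in a screened medium. A smooth function is said to
be \emph{rapidly decreasing} if it decays exponentially, together with each of its
derivatives.

\begin{prop}\label{P.Dirichlet}
Let $(L,\Phi)$ be a screened medium.
\begin{enumerate}
\item An $H^1$ subsolution of \eqref{E.screened} which lies below an $H^1$ supersolution
on the boundary of a domain lies below it in the domain.
\item If $\rho$ is bounded with compact support, then \eqref{E.screened} has a unique
solution in $H^1(\R^n)$. It belongs to $H^2\cap C^1$, and it is smooth and rapidly
decreasing away from $\supp\rho$.
\item In a slab or a half-space, there is a unique free $H^1$ solution with given rapidly
decreasing boundary values. It is smooth up to the boundary and rapidly decreasing. If the
boundary values depend smoothly on a parameter, with uniform decay, then so does the
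solution.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) follows by testing with the positive part of the difference. The solutions
are obtained by minimizing a coercive and strictly convex functional. They are bounded, by
comparison with constants. Their regularity, with bounds which are uniform on unit balls,
is the classical theory of uniformly elliptic equations in divergence form
\cite[Chapter 4]{LU}.

Away from $\supp\rho$, a solution satisfies $\nabla^2L(\nabla w):\nabla^2w=c(X)\,w$, where
$c$ has a positive lower bound. For small $\lambda$ and every unit vector $\nu$, the
function $\exp(-\lambda X\cdot\nu)$ is a supersolution of this linear equation. So $w$
decays exponentially, and by Schauder estimates so do its derivatives.

The difference quotients with respect to a parameter solve linear equations
$\dv(\mathcal A\nabla v)=c(X)\,v$, with $c$ as before and with coefficients bounded in every
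$C^l$. The same barriers and Schauder estimates apply to them. By uniqueness, they converge
to the solution of the linearized problem. Higher derivatives are treated in the same way.
\end{proof}

The next statement gathers the results that we quote in Section \ref{S.isolated}.

\begin{prop}\label{P.cited}
Let $g$ be smooth and positive on $(0,\infty)$, linear for large $t$, and satisfy
\eqref{E.index}. Set $L(\zeta)=\int_0^{|\zeta|}g$. Let $w\in H^1(\Omega)$ solve
$-\dv\nabla L(\nabla w)=f$ in a bounded connected open set $\Omega$, with $f$ bounded, and
let $K\subset\Omega$ be compact.
\begin{enumerate}
\item {\rm(G.~M. Lieberman \cite{Li}.)} The gradient $\nabla w$ is H\"older continuous on
$K$. Its H\"older norm is bounded in terms of $K$, $\Omega$, $c_1$, $c_2$, $g(1)$, $\sup|f|$,
and either the oscillation of $w$ or $\int L(\nabla w)$. If $w\geq0$, then
$\sup_Kw\leq c\,(\inf_Kw+1)$, where $c$ depends only on $K$, $\Omega$, $c_1$, $c_2$, $g(1)$
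and $\sup|f|$. A nonnegative supersolution of the homogeneous equation which vanishes on an
open subset of $\Omega$ vanishes identically.
\item {\rm(A. Cianchi and V.~G. Maz'ya \cite{CM}.)} The field $\nabla L(\nabla w)$ belongs
to $H^1_{\rm loc}(\Omega)$.
\item {\rm(M.~E. Bogovski\u\i, see \cite[Theorem III.3.1]{Ga}.)} Every bounded function
$\psi$ with zero integral on the annulus $\{R<|X|<2R\}$ is the divergence of a field
$Y\in W^{1,n+1}_0$ of the annulus. By scaling and the Sobolev inequality, $Y$ can be chosen
with $|Y|\leq c(n)\,R\sup|\psi|$.
\end{enumerate}
\end{prop}

The last fact is the classical Poisson modification.

\begin{prop}\label{P.pasting}
Let $L$ be as in Proposition \ref{P.cited}. Let $u$ be a supersolution of
$\dv\nabla L(\nabla u)=0$ in an open set $O$, and let $V$ be a ball with
$\overline V\subset O$. Let $\bar u$ be equal to $u$ outside $V$, and to the solution with
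the same boundary values inside $V$. Then $\bar u\leq u$, and $\bar u$ is a supersolution
in $O$.
\end{prop}

\begin{proof}
The inequality $\bar u\leq u$ is the comparison principle. Let $D$ and $\bar D$ be the flux
fields of $u$ and $\bar u$. Let $\varphi\geq0$ be a test function, and set
$\theta=\min\{(u-\bar u)/\delta,1\}$. We have
\[
 \int\bar D\cdot\nabla(\theta\varphi)=0,\qquad \int D\cdot\nabla\big((1-\theta)\varphi\big)\geq0 .
\]
Adding these relations and using the convexity of $L$, we get
\[
 \int\big(\theta\bar D+(1-\theta)D\big)\cdot\nabla\varphi
 \geq\int\varphi\,(D-\bar D)\cdot\nabla\theta\geq0 .
\]
Since $D=\bar D$ almost everywhere on $\{u=\bar u\}$, letting $\delta\to0$ gives
$\int\bar D\cdot\nabla\varphi\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, {\em Uniqueness theorems for surfaces in the large, V},
Vestnik Leningrad Univ. 13 (1958), no. 19, 5--8.

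\bibitem{BS} R. Beig and R. Schoen, {\em On static $n$-body configurations in relativity},
Classical Quantum Gravity 26 (2009), 075014.

\bibitem{BM} J. Bekenstein and M. Milgrom, {\em Does the missing mass problem signal the
breakdown of Newtonian gravity?}, Astrophys. J. 286 (1984), 7--14.

\bibitem{BI} M. Born and L. Infeld, {\em Foundations of the new field theory}, Proc. Roy.
Soc. London Ser. A 144 (1934), 425--451.

\bibitem{CM} A. Cianchi and V.~G. Maz'ya, {\em Second-order two-sided estimates in
nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

\bibitem{Ga} G.~P. Galdi, {\em An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, second edition, Springer, 2011.

\bibitem{Gi} G.~W. Gibbons, {\em Born--Infeld particles and Dirichlet $p$-branes}, Nuclear
Phys. B 514 (1998), 603--639.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\em Elliptic Partial Differential Equations
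of Second Order}, Springer, 2001.

\bibitem{Ka} T. Kato, {\em Schr\"odinger operators with singular potentials}, Israel J.
Math. 13 (1972), 135--148.

\bibitem{Kr} S.~N. Kruzhkov, {\em First order quasilinear equations in several independent
variables}, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, {\em Linear and Quasilinear Elliptic
Equations}, Academic Press, 1968.

\bibitem{Li} G.~M. Lieberman, {\em The natural generalization of the natural conditions of
Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations
16 (1991), 311--361.

\bibitem{Mi} M. Milgrom, {\em Forces in nonlinear media}, J. Phys. A 35 (2002), 1437.

\bibitem{Sc} R. Schoen, {\em Uniqueness, symmetry, and embeddedness of minimal surfaces},
J. Differential Geom. 18 (1983), 791--809.

\end{thebibliography}

\end{document}
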